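\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\vac}{\mathbf{0}}
\newcommand{\ball}{\mathbf{1}}
\newcommand{\col}[2]{{\textstyle\genfrac{[}{]}{0pt}{}{#1}{#2}}}
\newcommand{\To}{\Rightarrow_l^t}

\title{A Short Proof of the Scattering Rule for the Box Ball System\\
on Antisymmetric Tensor Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
D.~Yamada's rule for the scattering of two solitons in the box ball system
on the crystal $B^{k,1}$ of type A is proved in a new way. Two auxiliary
carriers, columns of heights $k-1$ and $k+1$, reduce the collision to one
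with a single kind of ball. The only values of the combinatorial $R$ that
enter the dynamics are the Knuth relations and the classical carrier rule.
\end{abstract}

\section{Introduction}

The box ball system of Takahashi and Satsuma \cite{TS} is a cellular automaton
in which a run of balls travels as a soliton. When a long soliton overtakes
one of length $d$, both reappear, displaced by $2d$ in opposite directions.
In the crystal formulation \cite{FOY} the boxes are elements of a crystal, and
time advances when a carrier is moved through them by the combinatorial $R$.
D.~Yamada \cite{Y} took as boxes the columns of height $k$ in the letters
$1,\dots,n$, that is, the elements of the
$U'_q(\widehat{sl}_n)$-crystal $B^{k,1}$. He obtained the following results.
\begin{itemize}
\item[(1)] A soliton of length $d$ has a label in $B^{k-1,d}\times B^{1,d}$,
where the two alphabets are $\{1,\dots,k\}$ and $\{k+1,\dots,n\}$.
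\item[(2)] When solitons of lengths $d_1>d_2$ collide, each of the two parts
of their labels is transformed by the combinatorial $R$ of its own alphabet.
\item[(3)] The phase shift is $2d_2$ plus the two corresponding energies.
\end{itemize}
Statements (2) and (3) are the main theorem of \cite{Y}, and Theorem
\ref{th:main} below. We know of two earlier proofs. In \cite{Y} the problem is
reduced to highest weight elements, whose whole evolution is then listed in
eight regimes. To verify the list one has to compute $R$ on
$B^{k,d_2+1}\ot B^{k,1}$ for the various columns that occur in the collision.
Liu and Scrimshaw \cite{LS} recover the theorem as part of a result for many
affine types. Their proof rests on the rigged configuration bijection and its
invariance under $R$ \cite{KSS}. An analogue of the system for superalgebras
is studied in \cite{RS}.

For $k=1$ there is a shorter way, due to Hatayama, Kuniba, Okado, Takagi and
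Y.~Yamada \cite[Section 1.2]{HKOTY}. Their operator $T_\natural$, defined by a
carrier in $B^{2,1}$, commutes with the time evolution and removes the colours
of a soliton one at a time. Takagi \cite{Tg} developed this into a separation
of colour from dynamics for arbitrary states.

Our observation is that a carrier in $B^{k-1,1}$ brings general $k$ down to
$k=1$. For $k=2$ this carrier is a single letter, and it acts on a soliton as
follows.
\begin{center}
\setlength{\unitlength}{1mm}
\begin{picture}(78,28)
\multiput(10,14)(16,0){4}{\line(1,0){10}}
\multiput(15,10)(16,0){4}{\line(0,1){8}}
\put(7,14){\makebox(0,0){$1$}}
\put(23,14){\makebox(0,0){$4$}}
\put(39,14){\makebox(0,0){$3$}}
\put(55,14){\makebox(0,0){$3$}}
\put(71,14){\makebox(0,0){$2$}}
\put(15,22){\makebox(0,0){$\col24$}}
\put(31,22){\makebox(0,0){$\col23$}}
\put(47,22){\makebox(0,0){$\col13$}}
\put(63,22){\makebox(0,0){$\col12$}}
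\put(15,6){\makebox(0,0){$\col12$}}
\put(31,6){\makebox(0,0){$\col24$}}
\put(47,6){\makebox(0,0){$\col13$}}
\put(63,6){\makebox(0,0){$\col13$}}
\end{picture}
\end{center}
Here $\col12$ is the empty box. The soliton advances by one site, its lower
row is unchanged, and one $2$ in its upper row becomes a $1$. Each vertex is
a Knuth relation or a trivial identity. The same relations, read backwards,
describe $T_\natural$. The proof of the theorem then has three steps.
\begin{itemize}
\item[(1)] Pass to highest weight elements, as in \cite{FOY,HKOTY,Y}.
The two energies are then $-a$ and $-b$, where $a$ and $b$ count two kinds of
letters.
\item[(2)] Remove these letters with $b$ carriers of height $k-1$ and $a$
carriers of height $k+1$. Each carrier moves the right soliton by one site.
\item[(3)] Solve the collision with one kind of ball.
\end{itemize}
No collision of coloured solitons is ever computed. We quote only standard
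facts on tableaux and Theorem \ref{th:R}. In particular no result of \cite{Y},
and no known case of the scattering rule, is assumed.

\section{Box Ball System}

This section fixes the notation and proves the few properties of $R$ and of
the time evolution that we need.

\subsection{The crystal $B^{r,s}$}

Fix $n\ge2$. For $1\le r<n$ and $s\ge1$, the elements of $B^{r,s}$ are the
semistandard tableaux with $r$ rows and $s$ columns in the letters $1,\dots,n$.
A column with entries $x_1,\dots,x_r$ is written ${}^t[x_1,\dots,x_r]$.

We use the Kashiwara operators $e_i,f_i$ only for $1\le i<n$. On a tensor
product they are given by the signature rule. Read the factors from left to
right, the columns of each factor from right to left, and each column
downwards. Write $+$ for $i$ and $-$ for $i+1$, and cancel adjacent pairs $+-$
as long as possible. Then $f_i$ raises the letter of the leftmost remaining $+$
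and $e_i$ lowers that of the rightmost remaining $-$. The result is $0$ if there
is no such sign.

An element is \emph{highest} if all $e_i$ kill it. Equivalently, in each
initial segment of its reading, $i+1$ never occurs more often than $i$.
Every element is obtained from a highest one by applying $f_i$'s.

\subsection{Combinatorial $R$ and energy function}

Let $y\cdot x$ be the tableau obtained by row inserting the row word of $x$
into $y$. This is the product of words modulo the Knuth relations \cite{F}
\[
\alpha\gamma\beta\equiv\gamma\alpha\beta\quad(\alpha\le\beta<\gamma),\qquad
\beta\alpha\gamma\equiv\beta\gamma\alpha\quad(\alpha<\beta\le\gamma).
\]
The map $x\ot y\mapsto y\cdot x$ commutes with $e_i$ and $f_i$ \cite{LLT}.
Hence $f_i$ does not change the shape of $y\cdot x$. If $x\ot y$ is highest,
this shape is the content of $x\ot y$.

\begin{theorem}[\cite{S,SW}; see also \cite{KMN}]\label{th:R}
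For $x\ot y\in B^{r,s}\ot B^{r',s'}$ there is exactly one
$\tilde y\ot\tilde x\in B^{r',s'}\ot B^{r,s}$ with
$y\cdot x=\tilde x\cdot\tilde y$. The combinatorial $R$ is the map
$x\ot y\mapsto\tilde y\ot\tilde x$. It commutes with $e_i,f_i$, and on any
three such crystals it satisfies the Yang--Baxter equation
\[
(R\ot1)(1\ot R)(R\ot1)=(1\ot R)(R\ot1)(1\ot R).
\]
\end{theorem}

The energy function is normalized as in \cite{Y}:
\begin{equation}\label{eq:H}
H(x\ot y)=\#\{\text{cells of $y\cdot x$ to the right of column $\max(s,s')$}\}
-\min(r,r')\min(s,s').
\end{equation}

Write $X\simeq Y$ if $Y$ is obtained from $X$ by applying $R$ repeatedly to
neighbouring factors.

\begin{lemma}\label{lem:cancel}
If $X\simeq Y$ and both lie in the same tensor product, then $X=Y$.
Consequently $w\ot X\simeq w\ot Y$ implies $X\simeq Y$.
\end{lemma}

\begin{proof}
By the uniqueness in Theorem \ref{th:R}, $R^2=1$ and $R$ is the identity on
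$B^{r,s}\ot B^{r,s}$. Together with the Yang--Baxter equation, $R^2=1$ gives
an action of the symmetric group on the union of all reorderings of a tensor
product. A permutation that preserves the sequence of crystals is a product of
transpositions of equal crystals. Each of these is conjugate to $R$ on two
equal neighbours, so it acts trivially. For the second claim, take
$X'\simeq X$ in the same tensor product as $Y$. Then $w\ot X'=w\ot Y$.
\end{proof}

\begin{lemma}\label{lem:local}
\begin{itemize}
\item[\rm(1)] A relation $x\ot y\simeq\tilde y\ot\tilde x$ between tableaux
with letters greater than $h$ remains true if the letters $1,\dots,h$ are put
on top of every column.
\item[\rm(2)] For letters $x,y,z$ with $y<z$,
\begin{equation}\label{eq:knuth}
x\ot\col yz\simeq
\begin{cases}
\col xy\ot z&(x<y),\\[2pt]
\col xz\ot y&(y\le x<z),\\[2pt]
\col yx\ot z&(z\le x).
\end{cases}
\end{equation}
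\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\hat x,\hat y$ be the enlarged tableaux, with $s$ and $s'$ columns.
Knuth equivalence survives restriction to an interval of letters
\cite[Chapter 3]{F}. So in $\hat y\cdot\hat x$ the letters $1,\dots,h$ fill an
$h\times(s+s')$ rectangle, and the row word of the rest is equivalent to that
of $y\cdot x$. The product has at most $s+s'$ columns. Hence the rest lies below
the rectangle and is the tableau $y\cdot x$. The same applies to
$\tilde x\cdot\tilde y$.

(2) The three cases say $zyx=zyx$, $zyx\equiv yzx$ and $zyx\equiv zxy$.
\end{proof}

\subsection{Box ball system}

Fix $k$ with $1\le k<n$, and put
\[
\vac={}^t[1,\dots,k-1,k],\qquad \ball={}^t[1,\dots,k-1,k+1].
\]
A \emph{state} is a sequence $p=b_1\ot b_2\ot\cdots$ in $B^{k,1}$ with
$b_j=\vac$ for large $j$. Inside a state we omit the signs $\ot$ and the final
$\vac$'s. The states in a formula are cut off at a common, sufficiently large
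length.

Let $\kappa_l\in B^{k,l}$ be the tableau whose $l$ columns are all $\vac$.
The time evolution $T_l$ is defined by moving this \emph{carrier} through the
state, so that $\kappa_l\ot p\simeq T_l(p)\ot\kappa$ for some
$\kappa\in B^{k,l}$. We write
\[
p\To q\qquad\text{if}\qquad
\kappa_l^{\ot t}\ot p\simeq q\ot\kappa_l^{\ot t}.
\]
By Lemma \ref{lem:cancel}, this means that $T_l^t(p)=q$ and that each of the
$t$ carriers comes out as $\kappa_l$.

Both symmetries used in the proof are contained in the next lemma.

\begin{lemma}\label{lem:sym}
\begin{itemize}
\item[\rm(1)] If $p\To q$, $i\ne k$ and $f_ip\ne0$, then $f_ip\To f_iq$.
\item[\rm(2)] Let $w,w'\in B^{r,s}$ commute with $\vac$ under the product of
tableaux, and suppose that
\[
w\ot p\simeq p'\ot w',\qquad w\ot q\simeq q'\ot w'.
\]
If $p'\To q'$, then $p\To q$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $C=\kappa_l^{\ot t}$.

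(1) For $i\neq k$ a column $\vac$ contributes $+-$ or nothing to the signature.
So $f_i$ takes $C\ot p\simeq q\ot C$ to $C\ot f_ip\simeq f_iq\ot C$.

(2) As $\kappa_l$ is a power of $\vac$, both $w$ and $w'$ pass through $C$
unchanged. Thus
\[
w\ot C\ot p\simeq C\ot w\ot p\simeq C\ot p'\ot w'\simeq q'\ot C\ot w'
\simeq q'\ot w'\ot C\simeq w\ot q\ot C.
\]
Now cancel $w$ by Lemma \ref{lem:cancel}.
\end{proof}

On states made of $\vac$ and $\ball$, the evolution is the classical carrier
rule \cite{TM}. Let $\xi_j\in B^{k,l}$ have $l-j$ columns $\vac$ followed by $j$
columns $\ball$. Then
\begin{align*}
\xi_j\ot\ball&\simeq\vac\ot\xi_{j+1}\quad(j<l),&
\xi_l\ot\ball&\simeq\ball\ot\xi_l,\\
\xi_j\ot\vac&\simeq\ball\ot\xi_{j-1}\quad(j>0),&
\xi_0\ot\vac&\simeq\vac\ot\xi_0.
\end{align*}
To check this, delete the top $k-1$ rows by Lemma \ref{lem:local}(1) and call
the remaining letters $0<1$. In the first relation both products are the
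tableau with rows $0^{l-j}1^j$ and $1$. In the other three the two words are
identical.

So the carrier picks up a ball unless it is full, and drops one into an empty
box unless it is empty. This gives
\begin{align}
\kappa_l\ot\ball^m\vac^\mu&\simeq\vac^\mu\ball^m\ot\kappa_l
&&(\mu=\min(l,m)),\label{eq:free}\\
\kappa_{d+1}\ot\ball^m\vac^d\ball^{m'}\vac^{d+1}
&\simeq\vac^{d+1}\ball^{m-1}\vac^d\ball^{m'+1}\ot\kappa_{d+1}
&&(m>d,\ m'\ge d).\label{eq:collide}
\end{align}
In (\ref{eq:collide}) the loads after the four blocks are $d+1$, $1$, $d+1$, $0$.

\section{Solitons}

We now define solitons, state the scattering rule and prove it.

\subsection{One soliton state}

\begin{definition}
A \emph{label} of length $d$ is a tableau $u\in B^{k,d}$ whose top $k-1$ rows
$u_{<k}$ have letters in $\{1,\dots,k\}$ and whose last row $u_k$ has letters in
$\{k+1,\dots,n\}$. The \emph{soliton} $S(u)$ is the sequence of the columns of
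$u$, taken from right to left.
\end{definition}

We regard $u_{<k}\in B^{k-1,d}$ and $u_k\in B^{1,d}$ as elements of crystals
over these two smaller alphabets, with $R$ and $H$ given by Theorem \ref{th:R}
and (\ref{eq:H}). If $k=1$ or $k=n-1$, one of the two crystals is a single
point, and its energy is $0$.

For $i\ne k$ the signs of each $\vac$ cancel, and $S(u)$ is read in the same
order as $u$. So in a state made of solitons and $\vac$'s, $f_i$ does not move
the solitons. It acts on the tensor product of the parts $u_{<k}$ if $i<k$, and
on that of the parts $u_k$ if $i>k$.

In particular every $S(u)$ of length $d$ comes from $\ball^d$ by such
operators. By (\ref{eq:free}) and Lemma \ref{lem:sym}(1),
\[
T_l^t(\vac^cS(u))=\vac^{c+\min(l,d)t}S(u).
\]
The constant $c$ is the \emph{phase} of the soliton.

\subsection{The scattering rule of solitons}

For labels $u,v$ of lengths $d_1,d_2$, define the two soliton state
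\[
\langle u,c_1;\,v,c_2\rangle=\vac^{c_1}S(u)\,\vac^{c_2-c_1-d_1}S(v).
\]
We call $c_2-c_1-d_1$ its \emph{gap}.

\begin{theorem}\label{th:main}
Let $d_1>d_2$ and $l>d_2$, and put $\lambda=\min(l,d_1)$. Define labels
$\tilde v,\tilde u$ of lengths $d_2,d_1$ and an integer $\delta$ by
\begin{gather*}
R(u_{<k}\ot v_{<k})=\tilde v_{<k}\ot\tilde u_{<k},\qquad
R(u_k\ot v_k)=\tilde v_k\ot\tilde u_k,\\
\delta=2d_2+H(u_k\ot v_k)+H(u_{<k}\ot v_{<k}).
\end{gather*}
Suppose that the gap of $\langle u,c_1;\,v,c_2\rangle$ is at least
$g_0=\max(0,\delta-d_2)$. Then
\begin{equation}\label{eq:main}
T_l^t\langle u,c_1;\,v,c_2\rangle
=\langle\tilde v,\,c_2-\delta+d_2t;\ \tilde u,\,c_1+\delta+\lambda t\rangle
\end{equation}
for every $t\ge0$ such that the gap on the right is at least $g_0$. In
particular (\ref{eq:main}) holds for all large $t$.
\end{theorem}

\begin{remark}
The energies are at most $0$, as the proof will show, so $g_0\le d_2$. The
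theorem therefore covers every initial gap $\ge d_2$, which is the range stated
in \cite{Y}. In the notation used there, (\ref{eq:main}) reads
$\zeta^{c_1}u\ot\zeta^{c_2}v\to\zeta^{c_2-\delta}\tilde v\ot
\zeta^{c_1+\delta}\tilde u$.
\end{remark}

\subsection{Proof of the main theorem}

Write $D=d_1$ and $d=d_2$. Let $p=\langle u,c_1;\,v,c_2\rangle$, and let $q$ be
the right side of (\ref{eq:main}). We show that $p\To q$.

\medskip\noindent{\it Step 1. Highest labels.}
The operators $f_i$ with $i\ne k$ commute with $R\times R$ and preserve
$\delta$. So replacing $p$ by $f_ip$ replaces $q$ by $f_iq$. By Lemma
\ref{lem:sym}(1) we may assume that $u_{<k}\ot v_{<k}$ and $u_k\ot v_k$ are
highest over their alphabets.

Let $W_m(a,b)$ be the soliton of length $m$ whose columns all begin with
$1,\dots,k-2$ and whose last two rows, from left to right, are
\[
k^b\,(k-1)^{m-b}\qquad\text{and}\qquad(k+2)^a\,(k+1)^{m-a}.
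\]
Here $b=0$ if $k=1$, and $a=0$ if $k=n-1$. Note that $W_m(0,0)=\ball^m$.

In a highest pair of tableaux the first column read must consist of the
smallest letters. Since it is the rightmost column of its tableau,
$S(u)=\ball^D$. For the same reason, the largest letter of $v_k$ is at most
$k+2$. The rightmost column of $v_{<k}$ omits one letter $h\le k$, and
$h\le k-2$ is impossible because $h+1$ would then outnumber $h$. Hence
$S(v)=W_d(a,b)$ for some $0\le a,b\le d$. This argument does not depend on the
lengths, and $R$ preserves highest elements and contents. Therefore
\begin{equation}\label{eq:pq}
p=\vac^{c_1}\ball^D\vac^gW_d(a,b),\qquad
q=\vac^{c_2-\delta+dt}\ball^d\vac^{g'}W_D(a,b),\qquad g,g'\ge g_0.
\end{equation}
The shape of $v_k\cdot u_k$ is $(D+d-a,a)$, and for $k\ge2$ the shape of
$v_{<k}\cdot u_{<k}$ is $((D+d)^{k-2},D+d-b,b)$. By (\ref{eq:H}) the two
energies are $-a$ and $-b$, so
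\begin{equation}\label{eq:delta}
\delta=2d-a-b.
\end{equation}

\medskip\noindent{\it Step 2. Removing the colours.}
We use the following columns of heights $k-1$ and $k+1$:
\begin{align*}
w_-&={}^t[1,\dots,k-2,k-1],& w'_-&={}^t[1,\dots,k-2,k]&&(k\ge2),\\
w_+&={}^t[1,\dots,k,k+1],& w'_+&={}^t[1,\dots,k,k+2]&&(k\le n-2).
\end{align*}
The second relation below is the computation of $T_\natural$ in \cite{HKOTY}.

\begin{lemma}\label{lem:strip}
These four columns commute with $\vac$. For any word $A$ in $\vac$ and $\ball$,
\begin{align}
w_-\ot A\,W_m(a,b)\,\vac&\simeq A\,\vac\,W_m(a,b-1)\ot w'_-&&(b>0),
\label{eq:minus}\\
w_+\ot A\,W_m(a,0)\,\vac&\simeq A\,\vac\,W_m(a-1,0)\ot w'_+&&(a>0).
\label{eq:plus}
\end{align}
\end{lemma}

\begin{proof}
For (\ref{eq:minus}), delete the top $k-2$ rows by Lemma \ref{lem:local}(1) and
rename $k-1,\dots,k+2$ as $1,\dots,4$. Then $w_-=1$, $w'_-=2$,
$\vac=\col12$, $\ball=\col13$ and
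\[
W_m(a,b)=\col{i_1}{j_1}\cdots\col{i_m}{j_m},\qquad
i_1\cdots i_m=2^b1^{m-b},\qquad j_1\ge\dots\ge j_m\ge3.
\]
By the second case of (\ref{eq:knuth}), the carrier $1$ passes through $\vac$
and $\ball$ unchanged. By the first case, $1\ot\col2{j_1}\simeq\vac\ot j_1$.
From then on the third case applies, and the carrier exchanges its letter with
the lower entry of each column:
\[
j_1\ot\col{i_2}{j_2}\cdots\col{i_m}{j_m}\col12\simeq
\col{i_2}{j_1}\cdots\col{i_m}{j_{m-1}}\col1{j_m}\ot2=W_m(a,b-1)\ot w'_-.
\]
The third case also shows that $2$ passes through $\vac$ unchanged.

For (\ref{eq:plus}), delete the top $k-1$ rows and rename $k,k+1,k+2$ as
$1,2,3$. Then $w_+=\col12$, $w'_+=\col13$, $\vac=1$, $\ball=2$ and
$W_m(a,0)=3^a2^{m-a}$. Read (\ref{eq:knuth}) from right to left. It shows that
$\col12$ passes unchanged through $1$ and $2$, that $\col23$ does so through
$2$ and $3$, and that $\col13$ does so through $1$. It also gives
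\[
\col12\ot3\simeq1\ot\col23,\qquad \col23\ot1\simeq2\ot\col13.
\]
So $3^a2^{m-a}1$ is turned into $1\,3^{a-1}2^{m-a+1}$.
\end{proof}

Apply Lemma \ref{lem:sym}(2) to (\ref{eq:pq}), first $b$ times with
(\ref{eq:minus}) and then $a$ times with (\ref{eq:plus}). It remains to prove
$p^\circ\To q^\circ$ for
\[
p^\circ=\vac^{c_1}\ball^D\vac^{g+a+b}\ball^d,\qquad
q^\circ=\vac^{c_2-\delta+dt}\ball^d\vac^{g'+a+b}\ball^D.
\]
Both gaps are now at least $d$, because $g_0\ge\delta-d=d-a-b$.

\medskip\noindent{\it Step 3. One kind of ball.}
For integers $X\ge0$ and $Y\ge2d$, put $r=Y-X$ and
\[
M(X,Y)=
\begin{cases}
\vac^X\,\ball^D\,\vac^{r-D}\,\ball^d&(r\ge D+d),\\
\vac^X\,\ball^{r-d}\,\vac^d\,\ball^{D+2d-r}&(2d\le r\le D+d),\\
\vac^{Y-2d}\,\ball^d\,\vac^{3d-r}\,\ball^D&(r\le2d).
\end{cases}
\]
The lines agree where their ranges meet.

\begin{lemma}\label{lem:mono}
For $l>d$ we have $M(X,Y)\To M(X+\lambda t,Y+dt)$.
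\end{lemma}

\begin{proof}
It is enough to take $t=1$. If $r\le2d$, the gap is at least $d$ and the claim
is (\ref{eq:free}) applied to each block. Next, for every $r$,
\[
\kappa_{d+1}\ot M(X,Y)\simeq M(X+d+1,Y+d)\ot\kappa_{d+1}.
\]
This is (\ref{eq:free}) if $r\le 2d$ or $r>D+d$, and (\ref{eq:collide})
otherwise. So by Lemma \ref{lem:sym}(2) with $w=w'=\kappa_{d+1}$, the claim for
$(X,Y)$ follows from the claim for $(X+d+1,Y+d)$. This replacement lowers $r$
by one, and repeating it we reach $r\le2d$.
\end{proof}

Take $X=c_1$ and $Y=c_2+a+b$. Then $p^\circ=M(X,Y)$, by the first line of the
definition. By (\ref{eq:delta}), the two blocks of $q^\circ$ stand at the
positions
\[
c_2-\delta+dt=(Y+dt)-2d,\qquad
c_1+\delta+\lambda t+a+b=(X+\lambda t)+2d.
\]
Since their gap is at least $d$, the third line gives
$q^\circ=M(X+\lambda t,Y+dt)$. Lemma \ref{lem:mono} now yields
$p^\circ\To q^\circ$, and Theorem \ref{th:main} is proved.\qed

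\begin{example}
Let $k=2$, $n=4$, $l=3$ and $p=\ball^3\vac^2\col24\col13$. Here $a=b=1$ and
$\delta=2$. The carriers $w_-$ and $w_+$ turn $p$ into
$p^\circ=\ball^3\vac^4\ball^2$, which evolves as
\[
\ball^3\vac^4\ball^2\ \to\ \vac^3\ball^3\vac^3\ball^2\ \to\
\vac^6\ball^3\vac^2\ball^2\ \to\ \vac^9\ball^2\vac^2\ball^3.
\]
Restoring the colours moves the right block back by two sites, so
$T_3^3(p)=\vac^9\ball^2\col24\col13\col13$. The long and the short soliton stand
at $11$ and $9$. Moving freely, they would stand at $9$ and $11$.
\end{example}

\section{Discussion}

The proof accounts for each term of $\delta$. The term $2d_2$ is the phase shift
of the system with one kind of ball. Each energy is minus the number of times
that one of the auxiliary carriers has to be applied. There are two energies
because the node $k$ of the classical Dynkin diagram has two neighbours, $k-1$
and $k+1$, and each neighbour supplies a carrier.

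Lemma \ref{lem:sym}(2) holds for arbitrary states, but we have computed the
auxiliary carriers only on the states in Lemma \ref{lem:strip}. It would be
interesting to know whether they give a separation of colour, in the sense of
\cite{Tg}, for all states when $k>1$. This might assign labels to the
constituents of the composite states considered at the end of \cite{Y}. We do
not treat this question here.

\begin{thebibliography}{HKOTY}

\bibitem[F]{F} W.~Fulton, \emph{Young Tableaux}, London Math. Soc. Student
Texts 35, Cambridge University Press, 1997.

\bibitem[FOY]{FOY} K.~Fukuda, M.~Okado and Y.~Yamada, Energy functions in box
ball systems, Internat. J. Modern Phys. A 15 (2000), 1379--1392.

\bibitem[HKOTY]{HKOTY} G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi and
Y.~Yamada, Scattering rules in soliton cellular automata associated with
crystal bases, Contemp. Math. 297 (2002), 151--182; arXiv:math/0007175.

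\bibitem[KMN]{KMN} S.-J.~Kang, M.~Kashiwara, K.~C.~Misra, T.~Miwa,
T.~Nakashima and A.~Nakayashiki, Affine crystals and vertex models,
Internat. J. Modern Phys. A 7, Suppl. 1A (1992), 449--484.

\bibitem[KSS]{KSS} A.~N.~Kirillov, A.~Schilling and M.~Shimozono, A bijection
between Littlewood--Richardson tableaux and rigged configurations,
Selecta Math. 8 (2002), 67--135.

\bibitem[LLT]{LLT} A.~Lascoux, B.~Leclerc and J.-Y.~Thibon, The plactic monoid,
in M.~Lothaire, \emph{Algebraic Combinatorics on Words}, Cambridge University
Press, 2002.

\bibitem[LS]{LS} X.~Liu and T.~Scrimshaw, A uniform approach to soliton
cellular automata using rigged configurations, arXiv:1706.02443.

\bibitem[RS]{RS} M.~Ryan and B.~Solomon, Soliton cellular automata for the
affine general linear Lie superalgebra, arXiv:2209.08781.

\bibitem[S]{S} M.~Shimozono, Affine type A crystal structure on tensor products
of rectangles, Demazure characters, and nilpotent varieties,
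J. Algebraic Combin. 15 (2002), 151--187.

\bibitem[SW]{SW} A.~Schilling and S.~O.~Warnaar, Inhomogeneous lattice paths,
generalized Kostka polynomials and $A_{n-1}$ supernomials,
Comm. Math. Phys. 202 (1999), 359--401.

\bibitem[Tg]{Tg} T.~Takagi, Separation of colour degree of freedom from
dynamics in a soliton cellular automaton, arXiv:math-ph/0411013.

\bibitem[TM]{TM} D.~Takahashi and J.~Matsukidaira, Box and ball system with a
carrier and ultradiscrete modified KdV equation, J. Phys. A 30 (1997),
L733--L739.

\bibitem[TS]{TS} D.~Takahashi and J.~Satsuma, A soliton cellular automaton,
J. Phys. Soc. Japan 59 (1990), 3514--3519.

\bibitem[Y]{Y} D.~Yamada, Box ball system associated with antisymmetric tensor
crystals, arXiv:math/0312461.

\end{thebibliography}

\end{document}
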